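# Cubic eiconals and Jordan algebras: a short proof by inversion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tkachev proved that equivalence classes of cubic solutions of $Q(\nabla u)=9Q^2$ correspond bijectively to isomorphism classes of cubic Jordan algebras. We give a short, self-contained proof. The eiconal equation says that, in a commutative algebra attached to $u$, the inverse of $X$ is the gradient of $\log N$ at $X$. The adjoint identity follows because the relation $XY=e$ is symmetric in $X$ and $Y$. The Jordan identity follows because a Hessian is symmetric. No result from the theory of Jordan algebras is used.

## 1. The theorem

We use the definitions of [14]. Vector spaces are finite-dimensional over $\mathbb F=\mathbb R$ or $\mathbb C$.

A *triple* $(W,Q,u)$ is a vector space with a nondegenerate quadratic form $Q$ and a cubic form $u$. We write $Q(x,y)$ for the symmetric bilinear form with $Q(x,x)=Q(x)$, and $\nabla$ for the gradient with respect to it. Two triples are *equivalent* if a linear bijection carries one pair of forms to the other. A triple is *eiconal* if
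$$Q(\nabla u(x))=9Q(x)^2\qquad\text{for all }x\in W.$$

A *pointed cubic form* $(V,N,e)$ is a cubic form $N$ on $V$ with a vector $e$ such that $N(e)=1$. An isomorphism of pointed cubic forms is a linear bijection preserving $N$ and $e$. Define a linear form $\operatorname{Tr}$, a quadratic form $S$ and a symmetric bilinear form $T$ by
$$N(te+X)=t^3+\operatorname{Tr}(X)t^2+S(X)t+N(X),\qquad T(X,X)=\operatorname{Tr}(X)^2-2S(X).\tag{1}$$
If $T$ is nondegenerate, define a quadratic map $X\mapsto X^\#$ and a commutative bilinear product by
$$T(X^\#,Y)=dN_X(Y),\qquad X^2=X^\#+\operatorname{Tr}(X)X-S(X)e.\tag{2}$$
Call this algebra $J(V,N,e)$.

If $T$ is nondegenerate and the *adjoint identity* $X^{\#\#}=N(X)X$ holds, then $N$ is a *Jordan cubic form* and $J(V,N,e)$ is a *cubic Jordan algebra* with norm $N$. The name is justified by Springer's theorem that such an algebra satisfies the Jordan identity $X^2(XY)=X(X^2Y)$; see [8, II.4] and [11]. We shall prove this too.

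**Theorem** (Tkachev [14, Theorem 1]). *The following constructions induce mutually inverse bijections between isomorphism classes of cubic Jordan algebras and equivalence classes of eiconal triples.*

*($\alpha$) To $J(V,N,e)$ assign*
$$W=\ker\operatorname{Tr},\qquad Q(x)=\tfrac13\operatorname{Tr}(x^2),\qquad u=\sqrt2\,N|_W.$$

*($\beta$) To $(W,Q,u)$ assign $J(V,N,e)$, where $V=\mathbb F\times W$, $e=(1,0)$ and*
$$N(a,x)=a^3-\tfrac32aQ(x)+\tfrac1{\sqrt2}u(x).\tag{3}$$

*These algebras have unit $e$ and satisfy the Jordan identity. If $\dim V\ge3$, they have rank three and $N$ is their generic norm.*

The bijection holds in every dimension. When $\dim V\le2$ the rank is necessarily less than three, and "norm" means the defining form $N$.

## 2. Earlier work and what is new

The most direct earlier proof known to me is Tkachev's. (Numbering refers to the arXiv version of [14]; see also [10, Chapter 3].) It derives $(\alpha)$ from differential identities for $N$. For $(\beta)$, it differentiates the eiconal equation and polarizes the result to find $\nabla u(\nabla u(x))$. It then expands both components of $X^{\#\#}$ and invokes Springer's theorem. Further calculations with the product show that the constructions respect equivalence and are mutually inverse.

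Closely related results are older.

- Springer [11] took a quartic identity equivalent to the eiconal equation as an axiom for a class of Jordan algebras. In the account in [13, Chapter 5], the identities of higher degree are obtained by linearization.
- The gradient of the eiconal equation is the defining identity of a pseudo-composition algebra; see [15, Proposition 3.2] and [2, §1.4]. Meyberg and Osborn [9] and Elduque and Okubo [1] related these algebras to Jordan algebras of degree at most three.
- The normal form (3) is the "canonical basis" of Günaydin, Sierra and Townsend [3].

**What is new is the proof**, specifically Step 3 below. To my knowledge this argument has not been given for the theorem before. It simplifies [14] in three ways.

1. The vector component of $X^{\#\#}$ is never computed, and no formula for $\nabla u(\nabla u(x))$ is needed. Uniqueness of inverses replaces both calculations.
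2. Springer's theorem is not assumed. The Jordan identity comes from taking the adjoint of one operator equation.
3. One scalar identity, (8), serves both directions. The auxiliary Lemma 3.1 of [14] and the calculations in its Proposition 4.3 are not needed.

The coordinate formulas of Step 1, the gradient of the eiconal equation and the case $D=0$ of (8) already occur in [14]. We rederive them. The link between Jordan inversion and the derivatives of $\log N$ is classical; see Koecher [6] and McCrimmon [7]. Springer [12] took inversion as the basic operation of Jordan theory. Hildebrand [4] obtains the Jordan identity as the integrability condition of a fourth-order equation.

Step 4 also treats $\dim V\le2$, where the minimum polynomial argument of [14] does not apply (Remark 1).

## 3. Proof

### Step 1. Coordinates

No equation is assumed in Steps 1 and 2.

Every pointed cubic form has the shape (3). Indeed, $\operatorname{Tr}(e)=3$, so $V=\mathbb Fe\oplus W$ with $W=\ker\operatorname{Tr}$. Writing $(a,x)$ for $ae+x$, we see that (1) gives (3) with $Q=-\frac23S|_W$ and $u=\sqrt2N|_W$.

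Conversely, (3) defines a pointed cubic form for any $Q$ and $u$. Replacing $a$ by $a+t$ gives, for $X=(a,x)$,
$$\operatorname{Tr}(X)=3a,\qquad S(X)=3a^2-\tfrac32Q(x),\qquad T(X,X)=3\bigl(a^2+Q(x)\bigr).\tag{4}$$
So the two passages are mutually inverse, and $T$ is nondegenerate exactly when $Q$ is. Neither passage involves a choice. Hence *equivalence classes of triples correspond bijectively to isomorphism classes of pointed cubic forms with nondegenerate $T$.*

Fix a triple and put $n=u/\sqrt2$. Let $n(x,y,z)$ be the symmetric trilinear form with $n(x,x,x)=n(x)$. Define a commutative product on $W$ by $Q(x*y,z)=n(x,y,z)$. Then $Q(x*x,x)=n(x)$ and $\nabla n(x)=3\,x*x$. Differentiating (3) gives
$$dN_X(b,y)=3\bigl(a^2-\tfrac12Q(x)\bigr)b+3Q(x*x-ax,\,y).$$
By (2) and (4),
$$X^\#=\bigl(a^2-\tfrac12Q(x),\ x*x-ax\bigr),\tag{5}$$
and $X^2=(a^2+Q(x),\,2ax+x*x)$. The product is therefore
$$(a,x)(b,y)=\bigl(ab+Q(x,y),\ ay+bx+x*y\bigr).\tag{6}$$

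Thus $e$ is the unit and $Q(x)=\frac13\operatorname{Tr}(x^2)$ on $W$. In particular, the two passages above are given by the formulas in $(\alpha)$ and $(\beta)$.

For $Y=(b,y)$ and $Z=(c,z)$, the expression
$$\tfrac13T(XY,Z)=abc+aQ(y,z)+bQ(x,z)+cQ(x,y)+n(x,y,z)$$
is symmetric in $X,Y,Z$. So *every multiplication operator $L_X:Y\mapsto XY$ is self-adjoint for $T$.*

### Step 2. Two identities

The failure of the eiconal equation is measured by the quartic form
$$D(x)=\tfrac1{18}\bigl(Q(\nabla u(x))-9Q(x)^2\bigr)=Q(x*x)-\tfrac12Q(x)^2.$$
Since $dD_x(y)=4Q(x*x,x*y)-2Q(x)Q(x,y)$, we have
$$\tfrac14\nabla D(x)=x*(x*x)-\tfrac12Q(x)x.$$

**Lemma.** *For every $X=(a,x)$,*
$$XX^\#=\bigl(N(X),\ \tfrac14\nabla D(x)\bigr),\tag{7}$$
$$\operatorname{Tr}\bigl(X^{\#\#}-N(X)X\bigr)=-\tfrac32D(x).\tag{8}$$

*Proof.* Write $q=Q(x)$. By (5) and (6), the two components of $XX^\#$ are
$$a(a^2-\tfrac q2)+n(x)-aq=N(X)$$
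and
$$a(x*x-ax)+(a^2-\tfrac q2)x+x*(x*x-ax)=x*(x*x)-\tfrac q2x.$$
This proves (7). By (5), the first component of $X^{\#\#}$ is
$$(a^2-\tfrac q2)^2-\tfrac12\bigl(Q(x*x)-2a\,n(x)+a^2q\bigr)=aN(X)-\tfrac12D(x).$$
The trace is three times the first component, so this proves (8). ∎

### Step 3. Inversion

**Proposition.** *A triple is eiconal if and only if the form (3) satisfies the adjoint identity. In that case the product (6) satisfies the Jordan identity.*

*Proof.* If the adjoint identity holds, then $D=0$ by (8).

Conversely, suppose that $D=0$. Then (7) becomes
$$XX^\#=N(X)e\qquad\text{for all }X\in V.\tag{9}$$
Both identities to be proved are polynomial in $X$, so it suffices to prove them for $X$ near $e$. Since $e^\#=e$ and $L_e=I$, we may assume that $L_{X^\#}$ is invertible, $N(X)\ne0$ and $\operatorname{Tr}(X)\ne0$.

*The adjoint identity.* Apply (9) to $X$ and to $X^\#$. By commutativity,
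$$L_{X^\#}X=N(X)e,\qquad L_{X^\#}X^{\#\#}=N(X^\#)e.$$
Since $L_{X^\#}$ is injective and $N(X)\neq0$, we get $X^{\#\#}=\lambda X$ for a scalar $\lambda$. Now (8) gives $(\lambda-N(X))\operatorname{Tr}(X)=0$. Hence $\lambda=N(X)$.

*The Jordan identity.* By (2), the map $j(X)=X^\#/N(X)$ is the $T$-gradient of $\log N$ near $e$. Its differential $H=dj_X$ is a Hessian, so it is self-adjoint. Differentiating $Xj(X)=e$ gives
$$L_{j(X)}=-L_XH.$$
Taking adjoints gives $L_{j(X)}=-HL_X$. So $L_X$ commutes with $H$, and hence with $L_{j(X)}$. By (2), it also commutes with
$$L_{X^2}=N(X)L_{j(X)}+\operatorname{Tr}(X)L_X-S(X)I.$$
This is the Jordan identity. ∎

### Step 4. Isomorphism classes

By Steps 1 and 3, equivalence classes of eiconal triples correspond bijectively to isomorphism classes of pointed Jordan cubic forms. Isomorphic pointed forms have isomorphic algebras, because (1) and (2) use only $N$ and $e$. It remains to show that isomorphic algebras come from isomorphic pointed forms.

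**Case $\dim W\ge2$.** By (6), the vectors $e,X,X^2$ are linearly independent exactly when $x$ and $x*x$ are. Since $D=0$, the Gram determinant of the latter pair is
$$Q(x)Q(x*x)-n(x)^2=\tfrac12\bigl(Q(x)^3-u(x)^2\bigr).$$
This polynomial is not zero. To see this, choose orthogonal $v,w\in W$ with $Q(v)Q(w)\ne0$. Then $Q(v+tw)^3=(Q(v)+t^2Q(w))^3$ has two complex roots of multiplicity three, so it is not the square of a polynomial in $t$.

Hence $e,X,X^2$ are independent on a dense open subset of $V$. By (2), identity (9) reads
$$XX^2-\operatorname{Tr}(X)X^2+S(X)X-N(X)e=0.$$
On that subset, the coefficients of this relation are determined by the multiplication alone. So the algebra has rank three with generic norm $N$. Every isomorphism between two such algebras preserves $e$, and it preserves $N$ on a dense set, hence everywhere.

**Case $\dim W\le1$.** It suffices to show that each of these dimensions has only one class of eiconal triples. This is clear for $W=0$. For $W=\mathbb F$, write $Q(s)=qs^2$ and $u(s)=cs^3$ with $q\ne0$. The eiconal equation says $c^2=q^3$. In the coordinate $r=cs/q$, we then have $Q=r^2$ and $u=r^3$.

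This proves the theorem. ∎

## 4. Remarks

The proof does not depend on these remarks.

**1. The last case is needed.** On $\mathbb F^2$ with $e=(1,1)$, the form $N(\lambda,\mu)=\lambda^2\mu$ is a Jordan cubic form, with $(\lambda,\mu)^\#=(\lambda\mu,\lambda^2)$. Its product is componentwise multiplication. Interchanging the coordinates is an algebra automorphism that does not preserve $N$. In every other dimension, the proof shows that algebra isomorphisms correspond bijectively to equivalences of triples.

**2. The intrinsic definition.** One can instead start from a unital Jordan algebra of rank three whose generic trace form $\operatorname{Tr}(XY)$ is nondegenerate. Write its generic minimum polynomial as $t^3-\operatorname{Tr}(X)t^2+S(X)t-N(X)$. The following facts are standard [5, Chapter VI]:
$$\operatorname{Tr}(e)=3,\qquad \operatorname{Tr}(X^2)=\operatorname{Tr}(X)^2-2S(X),\qquad \operatorname{Tr}((XY)Z)=\operatorname{Tr}(X(YZ)).$$
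On $W=\ker\operatorname{Tr}$, put $Q(x)=\frac13\operatorname{Tr}(x^2)$ and $n(x)=\frac13\operatorname{Tr}(x^3)$. The first and third facts show that the product is (6). The second gives $x^3=\frac32Q(x)x+N(x)e$ for $x\in W$. The $W$-component of this equation is $x*(x*x)=\frac12Q(x)x$. Thus $\nabla D=0$, and so $D=0$. These algebras are therefore exactly the cubic Jordan algebras of Section 1 with $\dim V\ge3$, and the theorem covers this definition too.

## References

1. A. Elduque and S. Okubo, *On algebras satisfying $x^2x^2=N(x)x$*, Math. Z. 235 (2000), 275–314.
2. D. J. F. Fox and V. G. Tkachev, *Idempotent manifolds and quadratic flows of cubic forms with radial infinity-Laplacian*, arXiv:2611.41364.
3. M. Günaydin, G. Sierra and P. K. Townsend, *The geometry of $N=2$ Maxwell–Einstein supergravity and Jordan algebras*, Nuclear Phys. B 242 (1984), 244–268.
4. R. Hildebrand, *Centro-affine hypersurface immersions with parallel cubic form*, arXiv:1208.1155.
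5. N. Jacobson, *Structure and Representations of Jordan Algebras*, AMS Colloquium Publications 39, 1968.
6. M. Koecher, *The Minnesota Notes on Jordan Algebras and Their Applications*, Lecture Notes in Mathematics 1710, Springer, 1999.
7. K. McCrimmon, *Norms and noncommutative Jordan algebras*, Pacific J. Math. 15 (1965), 925–956.
8. K. McCrimmon, *A Taste of Jordan Algebras*, Springer, 2004.
9. K. Meyberg and J. M. Osborn, *Pseudo-composition algebras*, Math. Z. 214 (1993), 67–77.
10. N. Nadirashvili, V. Tkachev and S. Vlăduţ, *Nonlinear Elliptic Equations and Nonassociative Algebras*, AMS Mathematical Surveys and Monographs 200, 2014.
11. T. A. Springer, *On a class of Jordan algebras*, Indag. Math. 21 (1959), 254–264.
12. T. A. Springer, *Jordan Algebras and Algebraic Groups*, Springer, 1973.
13. T. A. Springer and F. D. Veldkamp, *Octonions, Jordan Algebras and Exceptional Groups*, Springer, 2000.
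14. V. G. Tkachev, *A Jordan algebra approach to the cubic eiconal equation*, J. Algebra 419 (2014), 34–51; arXiv:1211.7223.
15. V. G. Tkachev, *Spectral properties of nonassociative algebras and breaking regularity for nonlinear elliptic type PDEs*, arXiv:1901.02765.
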